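# A short proof of the Behrndt–ter Elst theorem on Dirichlet-to-Neumann maps of Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt and ter Elst determined the domains and the spectral structure of the possibly multivalued Dirichlet-to-Neumann and Neumann-to-Dirichlet maps of $-\Delta+V$ on a bounded Lipschitz domain. We prove their theorem in full from basic facts about $H^1$ and elementary spectral theory. The main difficulty is that a solution has its trace in $H^1(\partial\Omega)$ exactly when its normal derivative is in $L^2(\partial\Omega)$. We show that each condition is equivalent to the energy in a boundary strip of width $h$ being $O(h)$. The proof compares the solution with its translates, and needs no approximation of the domain and no elliptic regularity theory.

## 1. The theorem and earlier proofs

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and trace operator $\tau:H^1(\Omega)\to L^2(\Gamma)$. Unlabelled norms and inner products are those of the relevant $L^2$ space.

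For $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$, put
$$\ell_u(v)=(\nabla u,\nabla v)+(\Delta u,v),\qquad v\in H^1(\Omega).$$
This functional vanishes on $H^1_0(\Omega)$. As usual, $\partial_\nu u=\psi\in L^2(\Gamma)$ means that $\ell_u(v)=(\psi,\tau v)$ for all $v$. By the Riesz theorem,
$$\partial_\nu u\in L^2(\Gamma)\iff |\ell_u(v)|\le C\|\tau v\|\ \text{ for some $C$ and all } v\in H^1(\Omega).\tag{1}$$

Let $V\in L^\infty(\Omega)$ be real. Let $A_D$ and $A_N$ be the Dirichlet and Neumann realizations of $-\Delta+V$, with form domains $H^1_0(\Omega)$ and $H^1(\Omega)$. The Dirichlet-to-Neumann and Neumann-to-Dirichlet maps are the following linear relations, that is, subspaces of $L^2(\Gamma)\times L^2(\Gamma)$:
$$D(\lambda)=\bigl\{\{\tau u,\partial_\nu u\}: u\in H^1(\Omega),\ (-\Delta+V)u=\lambda u,\ \partial_\nu u\in L^2(\Gamma)\bigr\},$$
$$N(\lambda)=D(\lambda)^{-1}=\bigl\{\{\psi,\varphi\}:\{\varphi,\psi\}\in D(\lambda)\bigr\}.$$

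For a relation $S$, set $\ker S=\{x:\{x,0\}\in S\}$ and $\operatorname{mul}S=\{y:\{0,y\}\in S\}$. The adjoint $S^*$ consists of the pairs $\{x',y'\}$ with $(y,x')=(x,y')$ for all $\{x,y\}\in S$. If $S=S^*$, the operator part of $S$ is its part in $(\operatorname{mul}S)^\perp=\overline{\operatorname{dom}S}$. We write $\kappa_+(S)$ and $\kappa_-(S)$ for the numbers of strictly positive and strictly negative eigenvalues, counted with multiplicity.

**Theorem 1** (Behrndt–ter Elst [4, Theorems 5.6 and 5.9]). *Let $\lambda\in\mathbb R$, $K_D=\ker(A_D-\lambda)$ and $K_N=\ker(A_N-\lambda)$. Put $M=\tau K_N$ and $Z=\partial_\nu K_D$.*

1. *$M\subset H^1(\Gamma)$ and $Z\subset L^2(\Gamma)$. Moreover, $\dim M=\dim K_N<\infty$ and $\dim Z=\dim K_D<\infty$.*
2. *$N(\lambda)$ is selfadjoint, with*
$$\operatorname{dom}N(\lambda)=M^\perp,\qquad \operatorname{mul}N(\lambda)=M,\qquad \ker N(\lambda)=Z.$$
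*Its operator part is a compact selfadjoint operator in $M^\perp$.*
3. *$D(\lambda)$ is selfadjoint, with*
$$\operatorname{dom}D(\lambda)=H^1(\Gamma)\cap Z^\perp,\qquad \operatorname{mul}D(\lambda)=Z,\qquad \ker D(\lambda)=M.$$
*Its operator part is an unbounded selfadjoint operator with discrete spectrum in $Z^\perp=\overline{\operatorname{dom}D(\lambda)}$.*
4. *$\kappa_-(D(\lambda))=\kappa_-(N(\lambda))\le\kappa_-(A_N-\lambda)<\infty$ and $\kappa_+(D(\lambda))=\kappa_+(N(\lambda))=\infty$.*

### Earlier proofs

The proof in [4] develops a calculus of multivalued solution operators and a selfadjointness criterion for products of relations. It also quotes unique continuation, the $H^{3/2}$ regularity theory of Jerison and Kenig [6], and the endpoint trace theory of Gesztesy and Mitrea [5]. See [7] for a recent account of the harmonic analysis behind such endpoint estimates.

Selfadjointness and semiboundedness of $D(\lambda)$ were proved earlier by Arendt and Mazzeo [3], using Galerkin approximation, and by Arendt, ter Elst, Kennedy and Sauter [2], using forms. The form method alone does not identify the domain or show that $Z\subset L^2(\Gamma)$. The shortest route to all of Theorem 1 that I can assemble from the literature combines the form method with unique continuation and the following theorem.

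**Theorem 2** (Nečas [10, Chapter 5]; see [9, Theorem 4.24]). *Let $u\in H^1(\Omega)$ and $\Delta u\in L^2(\Omega)$. Then $\tau u\in H^1(\Gamma)$ if and only if $\partial_\nu u\in L^2(\Gamma)$.*

Theorem 2 contains the real difficulty. Its standard proof first derives a Rellich identity, which requires more smoothness than $u$ has. One then approximates the domain by smooth ones, solves boundary value problems on them, applies elliptic regularity, and passes to the limit with uniform bounds. The recent treatment of Rellich inequalities in [1, §2] also proceeds by smooth approximation.

### What is new

Theorems 1 and 2 are known. The contribution is a simpler proof, in which neither Theorem 2 nor unique continuation is assumed.

- **Regularity (§2).** Both directions of Theorem 2 come from expanding the energy of a translate of $u$. No auxiliary boundary value problem is solved, and no Sobolev space of order greater than one occurs. This is the main new step.
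- **Uniqueness (§3).** Only compactly supported solutions matter, so a short application of Plancherel's theorem replaces the unique continuation theorem.
- **Spectral structure (§4).** A single formula for $N(\lambda)$, valid for every real $\lambda$, replaces the calculus of relations.

Several ideas have precedents. Translations in regularity theory go back to Nirenberg, and Savaré [11] combined them with variational arguments to obtain Besov regularity in Lipschitz domains. Kenig and Shen [8] used finite differences to prove Rellich estimates for periodic operators. Shen [12] treats bounds on the energy in a boundary strip as Rellich estimates, though his proof of these bounds uses the classical Lipschitz theory. The exponential weight in §3 is the simplest case of Carleman's method. The factorization in §4 is a variant of the resolvent factorization in [2, §4]. I do not know an earlier source for the argument of §2.

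### Background used

We use the following textbook facts about Lipschitz domains [9, Chapter 3]:

- The embedding $H^1(\Omega)\to L^2(\Omega)$ and the trace $\tau:H^1(\Omega)\to L^2(\Gamma)$ are compact.
- The kernel of $\tau$ is $H_0^1(\Omega)$. Its range contains $H^1(\Gamma)$, which is dense in $L^2(\Gamma)$.
- The divergence theorem holds, and bi-Lipschitz changes of variables preserve $H^1$.

From spectral theory we use the Fredholm alternative, the spectral theorem for compact selfadjoint operators, and the min–max principle.

## 2. Boundary regularity

### The half-space

Let $\Pi=\mathbb R^{n-1}\times(0,\infty)$, with points $(y,t)$. Write $w(t)=w(\cdot,t)$ and $w'=\partial_tw$. Recall that $w\in H^1(\Pi)$ if and only if $w\in L^2(0,\infty;H^1(\mathbb R^{n-1}))$ and $t\mapsto w(t)$ is an indefinite integral of a function $w'\in L^2(0,\infty;L^2(\mathbb R^{n-1}))$. The trace of $w$ is then $w(0)$.

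Let $Q(y)$ be a real symmetric $n\times n$ matrix that is measurable, bounded, uniformly positive definite, and independent of $t$. Define
$$b(w,v)=\int_\Pi\bigl(Q\nabla w\cdot\nabla\bar v+w\bar v\bigr),\qquad b(w)=b(w,w).$$
Let $b_h(w)$ be the integral defining $b(w)$, restricted to the strip $0<t<h$. It is comparable to the squared $H^1$ norm on that strip, uniformly in $h$.

**Lemma 3.** *Let $w\in H^1(\Pi)$ and $f\in L^2(\Pi)$. Suppose that*
$$\ell(v):=b(w,v)-(f,v),\qquad v\in H^1(\Pi),$$
*vanishes whenever $v(0)=0$. Then the following are equivalent:*

- **(a)** *$w(0)\in H^1(\mathbb R^{n-1})$;*
- **(b)** *$|\ell(v)|\le C\|v(0)\|$ for some $C$ and all $v\in H^1(\Pi)$;*
- **(c)** *$b_h(w)=O(h)$ as $h\downarrow0$.*

*Proof.* Constants may depend on $w$, $f$ and $Q$, but not on $h$, $s$ or $v$.

Put $\varphi=w(0)$, and extend $w$ by setting $w(t)=\varphi$ for $t<0$. For $s\in\mathbb R$, define on $\Pi$
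$$w_s(t)=w(t+s),\qquad z_s=w_s-w.$$
We have $z_s(t)=\int_0^s w'(t+r)\,dr$, where $w'=0$ at negative times. Hence $\|z_s\|\le|s|\,\|w'\|$ in $L^2(\Pi)$, and so $(f,z_s)=O(|s|)$. Whenever $w_s\in H^1(\Pi)$, expanding $b(w+z_s)$ therefore gives
$$b(w_s)-b(w)=b(z_s)+2\operatorname{Re}\ell(z_s)+O(|s|).\tag{2}$$

**(b)⇒(c).** Take $s=h>0$. This translation deletes the strip, so the left side of (2) equals $-b_h(w)$. By Cauchy–Schwarz,
$$\|z_h(0)\|^2\le h\int_0^h\|w'(t)\|^2\,dt\le Ch\,b_h(w).$$
Since $b(z_h)\ge0$, identity (2) and assumption (b) give
$$b_h(w)\le C\sqrt{h\,b_h(w)}+Ch\le\tfrac12 b_h(w)+C'h.$$

**(a)⇒(c).** Take $s=-h$. This translation inserts a strip on which the function equals $\varphi$, independently of $t$. By (a), $w_{-h}\in H^1(\Pi)$, and the left side of (2) equals $b_h(\varphi)=O(h)$. Since $z_{-h}(0)=0$, we have $\ell(z_{-h})=0$, so (2) gives $b(z_{-h})=O(h)$. On the strip, $w=\varphi-z_{-h}$. Hence
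$$b_h(w)\le 2b_h(\varphi)+2b(z_{-h})=O(h).$$

**(c)⇒(a).** The averages $\varphi_h=h^{-1}\int_0^h w(t)\,dt$ converge to $\varphi$ in $L^2$, and
$$\|\varphi_h\|_{H^1}^2\le \frac1h\int_0^h\|w(t)\|^2_{H^1}\,dt\le \frac Ch\, b_h(w)=O(1).$$
By weak compactness, $\varphi\in H^1(\mathbb R^{n-1})$.

**(c)⇒(b).** By density we may assume $v\in C_c^\infty(\overline\Pi)$. Put $v^h(t)=(1-t/h)_+\,v(0)$. This function has the same trace as $v$ and vanishes outside the strip. Thus
$$|\ell(v)|=|\ell(v^h)|\le \sqrt{b_h(w)\,b(v^h)}+\|f\|\,\|v^h\|.$$
Here $\|v^h\|\le\sqrt h\,\|v(0)\|$ and
$$b(v^h)\le C\bigl(h^{-1}\|v(0)\|^2+h\|v(0)\|_{H^1}^2\bigr).$$
Using (c) and letting $h\downarrow0$ gives (b). ∎

### Proof of Theorem 2

Cover $\Gamma$ by finitely many open sets $U_j$ such that, in suitable orthonormal coordinates,
$$\Omega\cap U_j=\Omega_j\cap U_j,\qquad \Omega_j=\{(y,x_n):x_n>g_j(y)\},$$
where $g_j:\mathbb R^{n-1}\to\mathbb R$ is Lipschitz. Choose real $\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j=1$ near $\Gamma$, and put $F_j(y,t)=(y,g_j(y)+t)$. By definition, $\varphi\in H^1(\Gamma)$ if and only if every $(\chi_j\varphi)\circ F_j(\cdot,0)$, extended by zero, belongs to $H^1(\mathbb R^{n-1})$.

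*Localization.* Let $u_j=\chi_ju$, so that $\Delta u_j\in L^2(\Omega)$. The product rule and the divergence theorem give
$$\ell_{u_j}(v)-\ell_u(\chi_jv)=\int_\Omega\operatorname{div}(u\bar v\,\nabla\chi_j)=\int_\Gamma(\nu\cdot\nabla\chi_j)\,\tau u\,\overline{\tau v}.$$
The last equality extends from smooth $u,v$ to $H^1(\Omega)$ by density. By (1), if $\partial_\nu u\in L^2(\Gamma)$, then $\partial_\nu u_j\in L^2(\Gamma)$ for every $j$. The converse also holds, because summing the identity over $j$ gives $\sum_j\ell_{u_j}=\ell_u$.

*Flattening.* Fix $j$, and extend $u_j$ by zero from $\Omega\cap U_j$ to $\Omega_j$. The value $\ell_{u_j}(v)$ is unchanged when $v$ is multiplied by a cutoff in $C_c^\infty(U_j)$ that equals $1$ near $\operatorname{supp}\chi_j$. So $\ell_{u_j}$ can equally be regarded as a functional on $H^1(\Omega_j)$. It still vanishes on functions with zero trace, and the bound in (1) holds on $\Omega_j$ if and only if it holds on $\Omega$.

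The map $F_j:\Pi\to\Omega_j$ is bi-Lipschitz with Jacobian $1$. It turns the Dirichlet integral into
$$\int_\Pi\bigl(|\nabla_yw-w'\,\nabla g_j(y)|^2+|w'|^2\bigr),$$
whose coefficient matrix $Q(y)$ is as required in Lemma 3. Surface measure becomes $(1+|\nabla g_j|^2)^{1/2}dy$, which is comparable to $dy$.

Apply Lemma 3 with $w=u_j\circ F_j$ and $f=(u_j-\Delta u_j)\circ F_j$. Then $\ell(v\circ F_j)=\ell_{u_j}(v)$, and the equivalence of (a) and (b) reads
$$(\chi_j\tau u)\circ F_j(\cdot,0)\in H^1(\mathbb R^{n-1})\iff\partial_\nu u_j\in L^2(\Gamma).$$
This holds for every $j$, which proves the theorem. ∎

## 3. Solutions with zero Cauchy data

Fix $\lambda\in\mathbb R$, and put
$$q=V-\lambda,\qquad a(u,v)=(\nabla u,\nabla v)+(qu,v).$$

**Lemma 4.** *If $u\in H_0^1(\Omega)$ and $a(u,v)=0$ for all $v\in H^1(\Omega)$, then $u=0$.*

*Proof.* Extend $u$ and $q$ by zero. Then $u\in H^1(\mathbb R^n)$, and the hypothesis gives $\Delta u=qu$ on all of $\mathbb R^n$. For $s>0$, the function $w=e^{sx_1}u$ satisfies
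$$(\Delta+s^2-2s\partial_1)w=qw.$$
The symbol $s^2-|\xi|^2-2is\xi_1$ has modulus at least $2s|\xi_1|$. Plancherel's theorem and the one-dimensional Poincaré inequality give
$$2s\|\partial_1w\|\le\|q\|_\infty\|w\|\le\|q\|_\infty\operatorname{diam}(\Omega)\,\|\partial_1w\|.$$
For large $s$ this forces $\partial_1w=0$. Since $w$ has compact support, $w=0$. ∎

## 4. Proof of Theorem 1

Write $N=N(\lambda)$ and $D=D(\lambda)$. Define a bounded selfadjoint operator $T$ on $H^1(\Omega)$ by
$$(Tu,v)_{H^1}=a(u,v)=(u,v)_{H^1}+((q-1)u,v).$$
Then $T-I$ is compact and $\ker T=K_N$. By the Fredholm alternative, $K_N$ is finite-dimensional and $T$ is boundedly invertible on the orthogonal complement of $K_N$ in $H^1(\Omega)$. Let $G$ be this inverse, extended by zero on $K_N$. It is bounded and selfadjoint.

The same reasoning on $H_0^1(\Omega)$ shows that $K_D$ is finite-dimensional. It also shows that, for $\Phi\in H^1(\Omega)$,
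$$\text{some }u\in\Phi+H^1_0(\Omega)\text{ solves }(-\Delta+q)u=0\iff a(\Phi,k)=0\ \text{ for all }k\in K_D.\tag{3}$$

**Step 1: a formula for $N$.** Let $\tau^*:L^2(\Gamma)\to H^1(\Omega)$ be the adjoint of $\tau$. The two conditions $(-\Delta+q)u=0$ and $\partial_\nu u=\psi$ together say that $a(u,v)=(\psi,\tau v)$ for all $v\in H^1(\Omega)$. That is,
$$Tu=\tau^*\psi.$$
This equation is solvable exactly when $\tau^*\psi\perp K_N$, which means $\psi\in M^\perp$. Its solutions then form the set $G\tau^*\psi+K_N$. Let $P$ be the orthogonal projection of $L^2(\Gamma)$ onto $M^\perp$. We obtain
$$N=\bigl\{\{\psi,B\psi+m\}:\psi\in M^\perp,\ m\in M\bigr\},\qquad B=P\tau G\tau^*\big|_{M^\perp}.\tag{4}$$

The operator $B$ is selfadjoint because $G$ is, and compact because $\tau$ is. By (4), a pair $\{x,y\}$ lies in $N^*$ exactly when $x\in M^\perp$ and $Py=Bx$, that is, when it lies in $N$. Thus $N$ is selfadjoint, with domain $M^\perp$, multivalued part $M$ and operator part $B$.

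**Step 2: kernels.** Functions in $K_N$ have zero normal derivative, and functions in $K_D$ have zero trace. Theorem 2 therefore gives $M\subset H^1(\Gamma)$ and $Z\subset L^2(\Gamma)$. The definition of $N$ and formula (4) now give
$$Z=\ker N=\ker B.$$
By Lemma 4, $\tau$ is injective on $K_N$ and $\partial_\nu$ is injective on $K_D$. This completes parts 1 and 2.

**Step 3: signs of eigenvalues.** For $\psi\in M^\perp$ and $u=G\tau^*\psi$, we have
$$(\psi,B\psi)=(\psi,\tau u)=a(u,u).$$
So $G\tau^*$ maps any subspace on which $B$ is negative definite injectively to a subspace on which $a$ is negative definite. The min–max principle gives
$$\kappa_-(N)=\kappa_-(B)\le\kappa_-(A_N-\lambda).$$
The last number is finite because $A_N$ is bounded below and has compact resolvent.

Since $n\ge 2$, the space $M^\perp$ is infinite-dimensional. It has an orthonormal basis of eigenvectors of $B$, and only finitely many of these have eigenvalue $\le0$. Hence $\kappa_+(N)=\infty$.

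**Step 4: the spectrum of $D$.** Decompose $L^2(\Gamma)=M\oplus Z\oplus Y$ orthogonally. Inverting (4) shows that $D$ is the orthogonal sum of

- the zero operator on $M$,
- the relation $\{0\}\times Z$ in $Z$,
- the operator $(B|_Y)^{-1}$ in $Y$.

The operator $B|_Y$ is injective, compact and selfadjoint, and $\dim Y=\infty$. Its inverse is therefore selfadjoint and unbounded, with discrete spectrum consisting of the reciprocals of the eigenvalues of $B|_Y$. In particular $\kappa_\pm(D)=\kappa_\pm(N)$. This proves part 4, and all of part 3 except the formula for the domain.

**Step 5: the domain of $D$.** Theorem 2 gives $\operatorname{dom}D\subset H^1(\Gamma)$. Now let $\varphi\in H^1(\Gamma)$, and choose $\Phi\in H^1(\Omega)$ with $\tau\Phi=\varphi$. For $k\in K_D$,
$$a(\Phi,k)=\overline{\ell_k(\Phi)}=(\varphi,\partial_\nu k).$$
By (3), a solution $u\in H^1(\Omega)$ of $(-\Delta+q)u=0$ with $\tau u=\varphi$ exists exactly when $\varphi\perp Z$. By Theorem 2, every such solution has $\partial_\nu u\in L^2(\Gamma)$. Hence $\operatorname{dom}D=H^1(\Gamma)\cap Z^\perp$. ∎

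**Remark.** The description of the domains for non-real $\lambda$ in [4, Theorem 5.2] follows as well. In that case $\operatorname{Im}a(u,u)=-(\operatorname{Im}\lambda)\|u\|^2$. So $T$ and its analogue on $H^1_0(\Omega)$ are injective compact perturbations of the identity, and hence invertible. The Neumann and Dirichlet problems are then uniquely solvable. Thus $N(\lambda)=\tau T^{-1}\tau^*$ is defined on all of $L^2(\Gamma)$, and Theorem 2 gives $\operatorname{dom}D(\lambda)=H^1(\Gamma)$.
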